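\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand\val{\mathsf{value}}
\newcommand\sgn{\operatorname{sgn}}

\begin{document}

\title{Sparse Integer Measures for Parity Games: A Short Route to
Quasi Polynomial Time and Quasi Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fearnley, Jain, Schewe, Stephan, and Wojtczak proved that quasi-polynomial time
and quasi-linear space suffice to solve parity games. We give a short proof of
their theorem, with all of its time and space bounds. The algorithm keeps one
integer per vertex and raises it until a linear inequality holds. Its
correctness rests on one lemma, which shows that signed sums of logarithmically
many terms are the only integers needed. The lemma is proved by cutting a graph
at a median. No play summaries, tuple-valued measures, tree embeddings, or
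attractors enter the correctness proof.
\end{abstract}

\section{Introduction}

In a parity game, two players called \emph{even} and \emph{odd} push a token
through a finite graph whose vertices carry integer colours. The highest colour
that is seen infinitely often names the winner by its parity. These games are
the algorithmic core of model checking for the modal
$\mu$-calculus~\cite{EJS93}.

The first quasi-polynomial algorithm is due to Calude et al.~\cite{CJKLS17}. It
has a short correctness proof~\cite{GI17}, but needs quasi-polynomial space.
Fearnley et al.~\cite{FJSSW17} brought the space down to quasi-linear. They
order the \emph{witnesses} by which Calude et al.\ summarise a play, make the
updates of these witnesses monotone with the help of an antagonist, and then
apply value iteration.

Jurdzi\'nski and Lazi\'c~\cite{JL17} independently reached similar bounds. Their
proof, which Fijalkow~\cite{Fij18} recast in terms of universal trees, is the
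simplest one we know for bounds of this strength. It starts from the theorem
that a winning strategy has a progress measure whose values are tuples, compared
after truncation~\cite{EJ91,Jur00}. The tuples are read as a tree, which is
trimmed to bound its number of leaves and then embedded into a universal tree.
Finally, one works out how to compute least lifts in that tree.

Other approaches give different guarantees. The recursive algorithm of Lehtinen
et al.~\cite{LPSW22} is simple, but its exponent is about twice as large.
Polynomial time algorithms appeared in 2026: building on work of OpenAI and of
Hajiaghayi and Mittal, Comin~\cite{Com26} gives a bound of $O(m+n^{41})$
operations for $n$ vertices and $m$ edges. Such a bound implies neither
quasi-linear space nor a running time close to $mn$ for few colours.

\paragraph{Our contribution.}
We give a simpler proof of the main theorem of~\cite{FJSSW17}, by way of a
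simpler algorithm. Consider a game with $e$ vertices of even colour and $r$
\emph{relevant} colours, that is, colours other than an odd highest or an odd
lowest one. Put $l=\lceil\log(e+1)\rceil$, $h=\lceil 1+(r-1)/l\rceil$, and
$c_{1.45}=1/\ln 2$, and let $\mathbb W$ be the set of witnesses
of~\cite{FJSSW17}. The algorithm runs in
\begin{enumerate}
\item time $O(m\cdot|\mathbb W|)$ and space
  $O(n\log|\mathbb W|+m\log\log|\mathbb W|)$;
\item time $O\big(e\cdot m\cdot(\log e+r)^{r-1}/(r-1)!\big)$ and space
  $O\big(n\log e\log r+m\log(\log e\log r)\big)$; and
\item time $O(m\cdot h\cdot e^{c_{1.45}+\log h})$.
\end{enumerate}
These are the bounds of~\cite{FJSSW17}, except that (3) has an extra factor of
$e$ there unless $r>l^2$. The lower bounds and experiments of that paper concern
its own algorithm, and we do not revisit them.

Our measures are integers. Soundness then comes from adding inequalities around
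a cycle, and monotonicity is that of addition. One induction on the graph
(Lemma~\ref{lem:sparse}) replaces the existence theorem for tuple-valued
measures, the trimming, and the embedding. No least lift is computed, as a vertex
just moves to the next value on a list. The correctness proof is complete at the
end of Section~\ref{sec:vi}, and Section~\ref{sec:complexity} counts steps and
bits.

Most ingredients have earlier sources. Turning colours into signed powers is the
classical reduction to mean-payoff games~\cite{Pur95,Jur98}. The iteration is
that for energy games~\cite{BCDGR11}, restricted to a list of values as
in~\cite{CHKN14}. Fijalkow, Gawrychowski, and Ohlmann~\cite{FGO18} show that
universal graphs can be turned into sets of integers, so a list of
quasi-polynomial length was known to exist \emph{as a consequence} of the earlier
constructions. The three-way cut at a median comes from the tree coding lemma
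of~\cite{JL17}, which is the closest earlier work, and our list follows the same
recursion as their universal tree. Lehtinen~\cite{Leh18} uses a different halving
argument on the graph of a strategy. What we add is an explicit list of integers
for which the cut can be made directly in the graph, so that the other stages are
not needed. We claim no new record for the running time; see~\cite{DS22,PW23} for
refined estimates.

\section{Preliminaries}

A \emph{parity game} consists of a finite directed graph $(V,E)$ without sinks, a
partition $V=V_e\cup V_o$, and a colouring $\phi\colon V\to\{1,2,\ldots\}$.
Player \emph{even} chooses the next edge at vertices of $V_e$, and player
\emph{odd} does so at vertices of $V_o$. The resulting infinite path is a
\emph{play}. Player \emph{even} wins it if the highest colour that occurs
infinitely often is even, and otherwise player \emph{odd} wins it. A player
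\emph{wins from} a vertex if some strategy wins all plays from there for that
player. To \emph{solve} the game is to find the winner from each vertex.

We use $n,m,e,r,l,h$ as above and assume $e\ge1$, so that $e<2^l\le 2e$.
Logarithms are binary, and are taken to be at least $1$ in space bounds. After
merging neighbouring colours of equal parity and renumbering, we may assume that
the colours are consecutive and start at $1$ or $2$. This changes no winner, and
increases neither $r$ nor $|\mathbb W|$. We write $2q$ for the highest even
colour. Thus $2q-1\le r$, and no colour exceeds $2q+1$.

Cycles are always simple, and a cycle is \emph{even} or \emph{odd} according to
its highest colour. The edges of a play contain a cycle of the winner's parity:
take a vertex of highest colour among those that recur, and shorten the walk
between two late visits to it.

Like~\cite{FJSSW17} and~\cite{JL17}, we use memoryless determinacy. A short proof
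is included in the appendix.

\begin{lemma}[\cite{EJ91}]\label{lem:det}
From every vertex, one of the players wins. Let $U$ be the set of vertices from
which player odd wins. One can keep one outgoing edge at each vertex of
$U\cap V_o$, and all outgoing edges at each vertex of $U\cap V_e$, such that the
kept edges stay in $U$ and form no even cycle.
\end{lemma}

\section{Sparse Measures}

\paragraph{\bf Weights.}
Let $B=8n$, and give each vertex $u$ the \emph{weight} $w(u)=(-B)^{\phi(u)}$. An
edge inherits the colour and the weight of its source. Since $B^c>nB^{c-1}$, even
cycles have positive total weight and odd cycles have negative total weight. A
function $\mu$ on the vertices \emph{pays for} the edge $(u,v)$ if
\[
  \mu(u)\ \ge\ w(u)+\mu(v).
\]

\begin{lemma}\label{lem:sound}
If an integer-valued function pays for all edges of a cycle, then the cycle is
odd. Hence, if it pays for all edges of a play, then player odd wins the play.
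\end{lemma}

\begin{proof}
Adding the inequalities shows that the cycle has weight at most $0$. \qed
\end{proof}

\paragraph{\bf Values.}
We want a converse in which the function draws on a short list of values. For
$0\le k\le l$ and $d\ge0$, define $S_{k,d}=\{0\}$ if $k=0$ or $d=0$, and
otherwise
\[
S_{k,d}=
\begin{cases}
S_{k,d-1} & \text{if $d$ is odd,}\\
(S_{k-1,d}-2^kB^d)\ \cup\ S_{k,d-1}\ \cup\ (S_{k-1,d}+2^kB^d)
  & \text{if $d$ is even.}
\end{cases}
\]
In the even case, we call the three sets the \emph{lower}, \emph{middle}, and
\emph{upper} part. By induction, $S_{k,d}$ contains $0$, and its elements have
absolute value at most $(2^{k+1}-2)B^d$. As $2^{k+1}\le4e\le B/2$, we obtain two
properties.
\begin{itemize}
\item \textbf{Width.} All elements of $S_{k,d}$ have absolute value less than
  $B^{d+1}/2$.
\item \textbf{Gaps.} An element of a higher part exceeds any element of a lower
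  part by more than $B^d$. Indeed, the three parts lie in $(-\infty,-2B^d]$,
  $(-B^d/2,B^d/2)$, and $[2B^d,\infty)$.
\end{itemize}
The width will pay for odd colours, and the gaps for even ones.

\begin{lemma}\label{lem:sparse}
Let $k\le l$, and let $G$ be a subgraph of the game with no even cycle, fewer
than $2^k$ vertices of even colour, and no edge of colour above $d$. Then some
function $\nu$ with values in $S_{k,d}$ pays for all edges of $G$.
\end{lemma}

\begin{proof}
We use induction on $k+d$. If no edge has an even colour, then $\nu=0$ works.
This covers $k=0$ and $d=0$. Otherwise there are two cases.

If $d$ is odd, delete the edges of colour $d$ and apply the induction hypothesis
for $(k,d-1)$. The resulting values differ by less than $B^d$, by the width
property. They therefore also pay for the deleted edges, whose weight is $-B^d$.

If $d$ is even, let $\rho(u)$ be the number of vertices reachable from $u$ in
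$G$, including $u$. Every edge $(u,v)$ satisfies $\rho(u)\ge\rho(v)$. For an edge
of colour $d$ the inequality is strict, because a path from $v$ back to $u$ would
close an even cycle. Let $t$ be a median of $\rho$ over the vertices of even
colour, and cut $G$ into the subgraphs induced by
\[
  \rho<t,\qquad \rho=t,\qquad\text{and}\qquad \rho>t .
\]
The first and the third each have fewer than $2^{k-1}$ vertices of even colour,
and the second has no edge of colour $d$. Adding a constant to a function does
not change the edges it pays for. By induction, we can thus pay for the edges
inside the three subgraphs with values from the lower, middle, and upper part of
$S_{k,d}$, respectively. Every other edge leads from a higher part to a lower one
and has weight at most $B^d$, so the gap pays for it. \qed
\end{proof}

\section{Value Iteration}\label{sec:vi}

Let $S=S_{l,2q+1}=S_{l,2q}$. A \emph{measure} is a function
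$\mu\colon V\to S\cup\{\infty\}$, where $w(u)+\infty=\infty$. It \emph{satisfies}
a vertex of $V_e$ if it pays for all of its outgoing edges, and a vertex of $V_o$
if it pays for at least one. In particular, vertices with value $\infty$ are
satisfied. The algorithm is as follows.
\begin{quote}
Start with $\mu(u)=\min S$ for all $u$. While some vertex $u$ is not satisfied,
\emph{lift} it: replace $\mu(u)$ by the next larger element of $S\cup\{\infty\}$.
\end{quote}

\begin{theorem}\label{thm:correct}
The algorithm lifts each vertex at most $|S|$ times. When it stops, player odd
wins from all vertices with a finite value by choosing edges that $\mu$ pays for,
and player even wins from all other vertices.
\end{theorem}

\begin{proof}
A vertex that has been lifted $|S|$ times has value $\infty$, which gives the
first claim. At the end all vertices are satisfied, so player \emph{odd} can
ensure that only edges paid for by $\mu$ are taken. Such edges lead from finite
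values to finite values. By Lemma~\ref{lem:sound}, he wins from every vertex with
a finite value.

Conversely, let $U$ be the set of vertices from which he wins. Apply
Lemma~\ref{lem:sparse} to the graph on $U$ from Lemma~\ref{lem:det}, and extend
the resulting function $\nu\colon U\to S$ by $\infty$ outside $U$. This measure
satisfies every vertex. We claim that $\mu\le\nu$ holds throughout, as it does
initially. If $\mu\le\nu$ and $\mu(u)=\nu(u)$, then $\mu$ pays for every edge
from $u$ that $\nu$ pays for, so $u$ is satisfied. Hence $u$ is only lifted when
$\mu(u)<\nu(u)$, and the lift preserves $\mu\le\nu$. So $\mu$ stays finite on
$U$. Vertices with value $\infty$ therefore lie outside $U$, where player
\emph{even} wins. \qed
\end{proof}

\section{Complexity}\label{sec:complexity}

The integers in $S$ never have to be written out. Unfolding the recursion shows
that $S_{k,d}$ consists of the numbers
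\[
  \val(\mathbf x)=\sum_{i=1}^{k}\sgn(x_i)\cdot 2^i\cdot B^{|x_i|},
\]
where $\mathbf x=x_k,\ldots,x_1$ ranges over the sequences of even integers with
$d\ge|x_k|\ge\cdots\ge|x_1|$. The three parts correspond to $x_k=-d$, $|x_k|<d$,
and $x_k=d$. We call the sequences for $k=l$ and $d=2q$ \emph{codes}, and put
$x_{l+1}=2q$.

\begin{lemma}\label{lem:compare}
Let $i$ be the highest position in which two codes $\mathbf x$ and $\mathbf y$
differ, say $x_i>y_i$, and let $c=\max\{|x_i|,|y_i|\}$. Then
$B^c<\val(\mathbf x)-\val(\mathbf y)<B^{c+1}$.
\end{lemma}

\begin{proof}
The terms above position $i$ cancel. The remaining sums lie in $S_{i,c}$, that of
$\mathbf x$ in a higher part than that of $\mathbf y$. Now use the gap and width
properties. \qed
\end{proof}

So $S$ is ordered like the codes are ordered lexicographically, and the two
operations of the algorithm take the following form.
\begin{itemize}
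\item \textbf{Lifting.} Find the lowest position $i\le l$ with $x_i<|x_{i+1}|$.
  Add $2$ to $x_i$, and then set all lower entries to $-|x_i|$. We call this a
  lift \emph{at position $i$}. If there is no such position, the next value is
  $\infty$.
\item \textbf{Testing an edge $(u,v)$ with finite values.} If the two codes are
  equal, or if Lemma~\ref{lem:compare} gives $c<\phi(u)$, then the edge is paid
  for exactly when $\phi(u)$ is odd. Otherwise it is paid for exactly when $u$
  has the larger code.
\end{itemize}

\begin{example}
Let $l=3$ and $q=2$. The code $4,-4,4$ has value $6B^4$. It is lifted at position
$2$ to the code $4,-2,-2$, of value $8B^4-6B^2$. An edge from a vertex with the
second code to a vertex with the first is paid for whatever its colour. An edge
in the other direction is paid for only if its colour is $5$.
\end{example}

We work on a RAM with words of $\Theta(\log n)$ bits. The game is given by
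read-only lists of outgoing and incoming edges, and working space is counted in
bits. As in~\cite{FJSSW17}, remembering one position per edge makes the average
cost of an edge test constant.

\begin{theorem}\label{thm:cost}
The algorithm has an implementation that takes time $O(m\cdot|S|)$ and space
$O(n\log|S|+m\log\log|S|)$.
\end{theorem}

\begin{proof}
For each vertex, we store its code (or $\infty$) and the number of its outgoing
edges that are paid for. For each edge, we store whether it is paid for, and the
highest position in which the codes of its ends differ ($0$ if there is none). We
also keep the set of unsatisfied vertices.

A lift of $u$ at position $i$ is found and carried out in time $O(i)$. It does not
affect an incident edge whose stored position exceeds $i$. For any other incident
edge, we rescan the positions $i,\ldots,1$ and repeat the test. (Edges with an
infinite end need no scan.) The lift thus costs $O(i\cdot\deg u)$, where $\deg u$
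counts the edges in both directions. Each lift of $u$ at position $i$ gives it a
new prefix $x_l,\ldots,x_i$. There are $|S_{l-i+1,2q}|\le2^{1-i}|S|$ such
prefixes, because $|S_{k,2q}|\ge2|S_{k-1,2q}|$. As $\sum_{i\ge1} i\,2^{1-i}=4$,
these lifts cost $O(|S|\deg u)$ in total. Initialisation and the lift to $\infty$
add $O(l\deg u)$. The initial renumbering of colours takes $O(ne)$ steps and
$O(nl)$ bits, using a sorted list of the even colours. Since $e<2^l\le|S|$, the
time bound follows.

A position takes $O(\log\log|S|)$ bits. The counter of $u$ fits into $\deg u$
bits. The unsatisfied vertices take $O(n)$ bits, as a bit vector with a stack of
its non-zero words. A code stored as a plain array takes $O(l\log r)$ bits, which
is already enough for bound~(2). To reach $O(\log|S|)$ bits, we use the standard
packing of monotone sequences~\cite{Eli74}. Let $z_i=|x_i|/2$ and
$p=\lceil q/l\rceil$. Store the signs and the numbers $z_i\bmod p$ in an array,
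and set the bits $i+\lfloor z_i/p\rfloor$ in a string of length $2l$. This string
fills $O(1)$ words, so its $i$-th set bit can be found in constant time with one
shared table of $o(n)$ bits. The lowest $i$ entries can thus still be read or
rewritten in time $O(i)$. A code now takes $O(l\log(2p))$ bits, while the codes
without a zero entry show that $|S|\ge2^l\binom{l+q-1}{l}\ge(2p)^l$. \qed
\end{proof}

It remains to estimate $|S|$ and to compare it with $|\mathbb W|$. After all the
reductions made in~\cite{FJSSW17}, the set $\mathbb W$ consists of a top element
and the sequences $b_{l-1},\ldots,b_0$ of relevant colours and blanks in which
the colours are non-increasing, $b_0$ is not odd, and
$\sum_{b_i\text{ even}}2^i\le e$.

\begin{lemma}\label{lem:size}
$|S|\ \le\ 2^{l+1}\binom{l+q-1}{l}\ \le\ 8\,|\mathbb W|$.
\end{lemma}

\begin{proof}
A code with $j$ non-zero entries is given by $j$ signs and a multiset of $j$
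numbers from $\{2,4,\ldots,2q\}$. Hence $|S|=\sum_{j=0}^l2^j\binom{j+q-1}{j}$,
which gives the first inequality.

The second is clear for $l=1$, where $q=1$. For $l\ge2$, consider the
$2^{l-2}\binom{l+q-1}{l}$ codes with $x_l<0<x_1$. Let $b_{i-1}$ be $x_i$ if
$x_i>0$, blank if $x_i=-|x_{i+1}|$, and $|x_i|+1$ otherwise. Each colour
$b_{i-1}$ lies between $|x_i|$ and $|x_{i+1}|$, so the colours are relevant and
non-increasing. The entry $b_0$ is even. The entry $b_{l-1}$ is not, so the sum
is less than $2^{l-1}\le e$. We have thus obtained an element of $\mathbb W$, and
the code can be read back from it from left to right. \qed
\end{proof}

\begin{theorem}\label{thm:main}
Parity games can be solved in time $O\big(e\cdot m\cdot\binom{l+q-1}{l}\big)$, by
an algorithm that meets all the bounds (1), (2), and (3) of the introduction.
\end{theorem}

\begin{proof}
The first claim and (1) follow from Theorems~\ref{thm:correct}
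and~\ref{thm:cost}, Lemma~\ref{lem:size}, and $2^l\le2e$. The space bound in (2)
follows from $|S|\le(2q+1)^l\le(r+2)^l$. The time bound in (2) follows from
$q\le r$ and $l\le\log e+1$, which give
\[
  \binom{l+q-1}{l}\le\binom{l+r-1}{r-1}\le\frac{(\log e+r)^{r-1}}{(r-1)!}.
\]
For (3), we use the inequality of arithmetic and geometric means, then
$2q-1+l\le r+l\le hl+1$, and then $l!\ge l^l\exp(-l)$:
\[
  2^l\binom{l+q-1}{l}=\frac1{l!}\prod_{i=1}^l(2q-2+2i)
  \le\frac{(2q-1+l)^l}{l!}\le\frac{(hl+1)^l}{l!}\le\exp(l+1)\cdot h^l .
\]
As $l\le\log e+1$, the right-hand side is in
$O(h\cdot e^{c_{1.45}+\log h})$. \qed
\end{proof}

The two corollaries on running time in~\cite{FJSSW17} follow as well.

\begin{corollary}
Solving parity games is fixed parameter tractable in the number of colours, and
takes polynomial time for $O(\log e)$ colours. For a fixed number of colours, it
takes time $O(mn\log^{q-1}n)$, and hence time
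$O\big(mn\cdot f(n)^{\log\log n}\big)$ for every unbounded non-decreasing
function $f$.
\end{corollary}

\begin{proof}
The first two claims follow from $\binom{l+q-1}{l}\le2^{l+q-1}\le2^qe$. For fixed
$q$, the binomial coefficient is in $O(\log^{q-1}n)$, and
$\log^{q-1}n=(2^{q-1})^{\log\log n}$. \qed
\end{proof}

\appendix
\section{Memoryless Determinacy}

For completeness, we prove Lemma~\ref{lem:det} by a potential argument of a kind
that is familiar from mean-payoff and energy games. We claim no novelty for it.

\begin{proof}
Let $K=\max_u|w(u)|$ and $M=(n+2)K$. Given $\lambda\colon V\to\{0,\ldots,M\}$,
assign to each $u\in V_e$ the maximum, and to each $u\in V_o$ the minimum, of
$w(u)+\lambda(v)$ over the edges $(u,v)$, and clip the result to $[0,M]$. This
operation is monotone, so iterating it from $0$ reaches a fixed point $\lambda$.
The values of $\lambda$ cut $[0,M]$ into at most $n+1$ intervals. One of them,
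say $[a,b]$, is longer than $K$. Let $U=\{u\mid\lambda(u)\le a\}$.

For $u\in U$ we have $\lambda(u)<M$, so clipping has not lowered the value. Hence
$\lambda$ pays for all edges from $u$ if $u\in V_e$, and for at least one if
$u\in V_o$. These edges $(u,v)$ stay in $U$, because $\lambda(v)\le a+K<b$. By
Lemma~\ref{lem:sound}, they form no even cycle, and player \emph{odd} wins from
$U$ by using them.

For $u\notin U$ we have $\lambda(u)\ge b>0$, so clipping has not raised the
value. Hence $\lambda(u)\le w(u)+\lambda(v)$ holds for all edges from $u$ if
$u\in V_o$, and for at least one if $u\in V_e$. These edges stay outside $U$,
because $\lambda(v)\ge b-K>a$. Their cycles have non-negative weight and are
therefore even. So player \emph{even} wins from every vertex outside $U$. \qed
\end{proof}

\end{document}
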